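\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\newcommand{\bG}{\mathbb G}
\newcommand{\one}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
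\newcommand{\fs}{\mathfrak s}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Support Theory for Drinfeld doubles]{Support Theory for Drinfeld doubles of finite group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group scheme over a field of characteristic $p>0$. We prove that cohomological support for the Drinfeld double $D(G)$ has the tensor product property for arbitrary modules, and classifies both the localizing and the thick tensor ideals, under a condition involving only the composition factors of the identity component $G^0$. The condition holds for every $G$ with $p>\dim \Lie(G)$, and in every characteristic if $G^0$ is solvable. For $p>5$ it excludes only composition factors of Cartan type and of type $\mathfrak{psl}_{mp}$. The height and the component group of $G$ are arbitrary. We also answer a question of Friedlander about extended Drinfeld doubles.
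\end{abstract}

\maketitle

\section{Introduction}

The support variety of a module for a finite group, defined by J.~Carlson \cite{Ca1} in the wake of D.~Quillen's work \cite{Q}, owes much of its usefulness to the formula
$$\supp(M\otimes N)\ =\ \supp(M)\cap\supp(N),$$
which rests on a theorem of G.~Avrunin and L.~Scott \cite{AS}. A version for infinite dimensional modules led to the classification of thick tensor ideals in \cite{BCR}. The theory was carried over to finite group schemes by E.~Friedlander and J.~Pevtsova \cite{FP}, and D.~Benson, S.~Iyengar, H.~Krause and Pevtsova \cite{BIKP} classified the localizing tensor ideals in that setting. A classification of thick ideals is conjectured for all finite tensor categories \cite[Conj.~E]{NVY}. The Drinfeld doubles $D(G)$ of finite group schemes are a basic test of this conjecture, since their module categories are braided but far from symmetric.

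C.~Negron \cite{Neg} proved that the cohomology of $D(G)$ is finitely generated for every $G$. Much less is known about supports. Friedlander \cite{F} constructed a theory of $\pi$-point pairs for ``extended doubles'' of Frobenius kernels, and compared it with cohomological support for certain modules. Friedlander and Negron \cite{FN} then proved the tensor product property and classified thick ideals for $D(\bG_{(r)})$, where $\bG$ is a smooth group admitting a quasilogarithm. Their method depends on an isomorphism of algebras between $D(\bG_{(r)})$ and the group algebra of a finite group scheme. Doubles of finite groups are treated in \cite{V}, and doubles of certain solvable group schemes of height one in \cite{NP}.

In this paper we need no such isomorphism, and $G$ need not be a Frobenius kernel or be connected. The following combines Theorems \ref{thm:main} and \ref{thm:factors} with Corollary \ref{cor:cases}.

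\begin{thmintro}
Let $G$ be a finite group scheme over a field $k$ of characteristic $p$. Assume that each noncommutative composition factor of $G^0_{\bar k}$ is the first Frobenius kernel of a simple algebraic group for which $p>3$ is very good. Then cohomological support has the tensor product property for all $D(G)$-modules. It identifies the localizing tensor ideals of the stable module category with the subsets of $\Proj H^*(D(G),k)$, and the thick tensor ideals of its compact part with the specialization closed subsets.

The assumption holds if $G^0$ is solvable, or if $p>\dim\Lie(G)$, or if $p>5$ and no composition factor of $G^0_{\bar k}$ is of Cartan type or of type $\mathfrak{psl}_{mp}$.
\end{thmintro}

For example, the theorem applies to every finite subgroup scheme of $GL_n$ when $p>n^2$, and to every finite subgroup scheme of a Borel subgroup in any characteristic. We do not settle the case of an arbitrary finite group scheme.

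We work with the Hopf algebras $D(X,G)=k[X]\#kG$, where $G$ acts on an infinitesimal group scheme $X$, and we never compute their cohomology. The main step is to show that the property we want is preserved by extensions of $X$. This is not formal, because a quotient of $X$ only sees part of the cohomological spectrum. That part, however, contains the ``zero section'' coming from $kG\subset D(X,G)$. The map $(x,y)\mapsto(x,x^{-1}y)$ is an equivariant automorphism of the scheme $X\times X$ which carries the diagonal to an axis. It does not respect tensor products, but it turns information along the zero section into information about the diagonal bimodule, and the diagonal bimodule controls every point of the spectrum.

Section \ref{sec:prelim} collects what we need about supports. In Section \ref{sec:descent} we prove a descent statement along Hopf subalgebras. It uses a connectedness argument in the spirit of Carlson \cite{Ca2} and B.~Sanders \cite{San}; compare also E.~Lau's treatment of the symmetric case \cite{Lau}. The passage from the zero section to all closed points is Theorem \ref{thm:shear}. The idea of building modules by first building a bimodule from the diagonal is familiar from work on complete intersections \cite{DGI}. In Section \ref{sec:tensor} we treat non-closed points by a variant of the generic point method of \cite{BIKP} and deduce the classification. Section \ref{sec:factors} translates our hypothesis into one on composition factors. In Section \ref{sec:remarks} we answer \cite[Question 8.1]{F} and isolate what remains to be done in general.

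\section{$D(G)$, $D(X,G)$, and the functors $\Gamma_\fp$}
\label{sec:prelim}

Throughout, $k$ is a field of characteristic $p>0$, $G$ is a finite group scheme over $k$, and $X$ is an infinitesimal group scheme on which $G$ acts by group automorphisms.

\begin{defn}
We denote by $D(X,G)$ the smash product $k[X]\#kG$, with the Hopf structure for which $k[X]$ and $kG$ are Hopf subalgebras. The Drinfeld double $D(G)=k[G]\#kG$ is defined in the same way from the conjugation action.
\end{defn}

The augmentation ideal of $k[X]$ generates a nilpotent ideal of $D(X,G)$ with quotient $kG$. Thus the simple $D(X,G)$-modules are $G$-modules, and $D(X,G)$ is local if $G$ is unipotent. The antipode $S$ satisfies $S^2=1$.

\begin{prop}
Let $A$ be $D(G)$ or $D(X,G)$. Then $H^*(A,k)$ is a finitely generated algebra, and $H^*(A,W)$ is a finite module over it for each finite dimensional $W$.
\end{prop}

\begin{proof}
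For $D(G)$ this is the main theorem of \cite{Neg}. Set $E=X\rtimes G$. The map $E\to X$, $xg\mapsto x$, is $G$-equivariant. It identifies $A=D(X,G)$ with an augmented subalgebra of $k[E]\#kG\subset D(E)$ over which $D(E)$ is free. Hence $H^*(A,W)=H^*(D(E),\Hom_A(D(E),W))$ is finite over $H^*(D(E),k)$, which acts through $H^*(A,k)$.
\end{proof}

For such an algebra $A$, let $\cT=\cT(A)$ be the homotopy category of complexes of injective $A$-modules. We identify a module with its injective resolution. The category $\cT$ is compactly generated, with compact objects $D^b(\operatorname{mod}A)$ \cite{Kr}, and it is monoidal under $\otimes_k$ with unit $\one$. We write $\la M\ra$ for the localizing tensor ideal generated by $M$.

Set $R=H^*(A,k)$ and let $|A|$ be its space of homogeneous primes. We call $R^{>0}$ the \emph{vertex}. A \emph{closed point} always means a closed point of $\Proj R$. Letting $R$ act on $\cT$ by tensoring on the left, one obtains from \cite{BIK1,BIK2} functors $\Gamma_\fp\cong\Gamma_\fp\one\otimes-$ and supports
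$$\supp M=\{\fp\in|A| : \Gamma_\fp M\ne0\}.$$
We use the following facts from those papers.
\begin{itemize}
\item Every $M$ lies in the localizing subcategory generated by the $\Gamma_\fp M$.
\item The image $\Gamma_\fp\cT$ consists of the objects with support contained in $\{\fp\}$. These are the $M$ for which $\Hom^*(C,M)$ is $\fp$-local and $\fp$-torsion for all compact $C$.
\item For compact $M$, $\supp M$ is the union of the supports of the $R$-modules $\Hom^*(C,M)$. This is the usual cohomological support.
\item The Koszul object $\kappa(\fp)$, a tensor product of cones on generators of $\fp$, is compact with support the closure of $\fp$. Moreover $\Gamma_\fp\cT=\la\Gamma_\fp\kappa(\fp)\ra\neq0$.
\end{itemize}

\begin{defn}
We say that $A$ is \emph{minimal at $\fp$} if $\Gamma_\fp\one\in\la M\ra$ for every nonzero $M\in\Gamma_\fp\cT$. Equivalently, $\Gamma_\fp\one\in\la M\ra$ whenever $\fp\in\supp M$.
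\end{defn}

\begin{lemma}
\label{lem:basic}
Let $A$ be $D(G)$ or $D(X,G)$.
\begin{enumerate}
\item One-sided localizing ideals of $\cT$ are two-sided, and $\Gamma_\fp M\cong M\otimes\Gamma_\fp\one$. If $Z\in\la Z'\ra$, then $M\otimes Z\in\la M\otimes Z'\ra$.
\item If $A$ is local, every localizing subcategory is an ideal. In this case $R$, the subcategories $\Gamma_\fp\cT$, and supports depend only on the algebra structure of $A$.
\item $A$ is minimal at the vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
The simple modules $V$ generate $\cT$, and there are isomorphisms $V\otimes M\cong M\otimes V$ natural in $M$. For $D(G)$ these come from the braiding, and for $D(X,G)$ from the flip. This proves the statements about ideals in (1). By naturality, the actions of $R$ by left and right tensoring agree on $\Hom^*(V,M)$, so they define the same functors $\Gamma_\fp$.

If $A$ is local, then $\one$ generates $\cT$ and $R$ acts on $\Hom^*(\one,M)$ by composition. This gives (2).

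If $\fp$ is the vertex, then $\kappa(\fp)$ is a perfect complex, so $\Gamma_\fp\one\in\la A\ra$. Hence $M\otimes A\neq0$ for $0\ne M\in\Gamma_\fp\cT$. Since $M\otimes A$ is a sum of shifts of $A$, we get $A\in\la M\ra$.
\end{proof}

A Hopf algebra map $A'\to A$ between algebras of our kind gives a map $f:|A'|\to|A|$. It also gives a coproduct preserving monoidal functor $F:\cT(A)\to\cT(A')$, namely restriction followed by tensoring with the unit. Since $F$ preserves Koszul objects, one has the usual change of rings formula (see \cite[\S7]{BIK3}): the support of $F\Gamma_\fp\one$ is $f^{-1}(\fp)$, and $\Gamma_\fq F\Gamma_\fp\one\cong\Gamma_\fq\one$ if $f(\fq)=\fp$. In particular,
\begin{equation}
\label{eqn:transfer}
\Gamma_{f(\fq)}\one\in\la M\ra\quad\Longrightarrow\quad\Gamma_\fq\one\in\la FM\ra .
\end{equation}

The input from the symmetric theory is the following.

\begin{thm} \cite[\S10]{BIKP}
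\label{thm:BIKP}
The group algebra of a finite group scheme is minimal at every homogeneous prime of its cohomology ring.
\end{thm}

We can now formulate the hypothesis under which we work.

\begin{defn}
We say that $X$ is of \emph{commutative type} for $G$ if it is $G$-equivariantly isomorphic, as a scheme, to a commutative group scheme on which $G$ acts by group automorphisms. We say that $X$ is \emph{admissible} for $G$ if, over $\bar k$, there is a chain of $G$-stable subgroup schemes
$$1=X_0\lhd X_1\lhd\cdots\lhd X_n=X$$
with each $X_i/X_{i-1}$ of commutative type. We call $G$ admissible if $G^0$ is admissible for the conjugation action.
\end{defn}

Admissibility is preserved by extending the field and by passing to subgroup schemes of the acting group. A quasilogarithm for a smooth group $\bG$ is a $\bG$-equivariant map $\bG\to\Lie(\bG)$ which sends $e$ to $0$ and has differential the identity. It identifies $\bG_{(r)}$ with the $r$-th Frobenius kernel of the vector group $\Lie(\bG)$. Thus the group schemes of \cite{FN} are admissible with $n=1$.

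\section{Descent along $D(X',U)\subset D(X,G)$}
\label{sec:descent}

In this section we show that minimality descends from a local Hopf subalgebra which detects $\Gamma_\fp\cT$. Several primes of the subalgebra may lie over $\fp$, and we do not need to know how they are related. The next lemma forces them to contribute the same ideal. Its proof uses the injective objects of Benson and Krause \cite{BK}.

\begin{lemma}
\label{lem:connected}
Let $C,C'$ be compact objects with $\Gamma_\fp\one\in\la C\oplus C'\ra$ and $\Gamma_\fp(C\otimes C')=0$. Then $\Gamma_\fp C=0$ or $\Gamma_\fp C'=0$.
\end{lemma}

\begin{proof}
Set $\cJ=\la\Gamma_\fp C\ra$ and $\cJ'=\la\Gamma_\fp C'\ra$. Together they generate $\Gamma_\fp\cT$. By Lemma \ref{lem:basic}(1), $\la C\ra\otimes\cJ'=0=\cJ\otimes\la C'\ra$. Both duals of a compact object lie in the ideal it generates. Using one dual or the other, we obtain $\Hom^*(\la C\ra,\cJ')=0=\Hom^*(\la C'\ra,\cJ)$. Hence every object of $\Gamma_\fp\cT$ is the direct sum of an object of $\cJ$ and an object of $\cJ'$.

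Let $I$ be the graded injective hull of $R/\fp$. Brown representability gives an object $T$ with
$$\Hom^*(M,T)\ \cong\ \Hom_R^*(\Hom^*(\one,M),I).$$
For compact $M$ this module is $\fp$-local and $\fp$-torsion, by finite generation. So $T\in\Gamma_\fp\cT$, and we can write $T=T_1\oplus T_2$ with $T_1\in\cJ$ and $T_2\in\cJ'$. As $\Hom^*(\one,T)=I$ is indecomposable, we may assume by symmetry that $\Hom^*(\one,T_2)=0$. Then $\Hom^*(T_2,T)=0$, so $T\in\cJ$.

For $M\in\cJ'$ we now have $\Hom^*(M,T)=0$. Since $I$ cogenerates the $\fp$-local modules, $\Hom^*(\one,M)=0$. Applying this to $M\otimes V$ for all compact $V$ shows that $M=0$.
\end{proof}

Let $A'=D(X',U)$ be a local Hopf subalgebra of $A=D(X,G)$, and set $\cT'=\cT(A')$. Restriction $F$ has the right adjoint $F_*=\Hom_{A'}(A,-)$, which preserves coproducts and compact objects. There are projection formulas
$$F_*(W\otimes FM)\cong F_*W\otimes M,\qquad F_*(FM\otimes W)\cong M\otimes F_*W.$$
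The functor $F_*$ kills no nonzero object, because $\one$ generates $\cT'$. The ring $H^*(A',k)=\Hom^*(\one,F_*\one)$ is finite over $R$. Consequently the fibers of $f:|A'|\to|A|$ are finite sets of incomparable primes, and primes over a closed point are closed points.

\begin{prop}
\label{prop:descent}
Assume that $\Gamma_\fp\one\in\la F_*\one\ra$. Let $\fq_1,\dots,\fq_s$ be the primes over $\fp$, and set $C_i=F_*\kappa(\fq_i)$ and $\cJ_i=\la\Gamma_\fp C_i\ra$.
\begin{enumerate}
\item Each $\cJ_i$ is nonzero and is the ideal generated by $F_*(\Gamma_{\fq_i}\cT')$. The $\cJ_i$ together generate $\Gamma_\fp\cT$.
\item Join $i$ to $j$ if $\fq_i\in\supp FC_j$ and $\fq_j\in\supp FC_i$. The resulting graph is connected.
\item If $A'$ is minimal at every $\fq_i$, then $A$ is minimal at $\fp$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\fq_i$ is the only prime over $\fp$ in the support of $\kappa(\fq_i)$, we have
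$$\Gamma_\fp C_i\ \cong\ F_*(F\Gamma_\fp\one\otimes\kappa(\fq_i))\ \cong\ F_*\Gamma_{\fq_i}\kappa(\fq_i).$$
The object $\Gamma_{\fq_i}\kappa(\fq_i)$ is nonzero and generates $\Gamma_{\fq_i}\cT'$ as a localizing subcategory. This proves the first statement of (1). For $M\in\Gamma_\fp\cT$, the hypothesis gives
\begin{equation}
\label{eqn:detect}
M\ \in\ \la M\otimes F_*\one\ra\ =\ \la F_*FM\ra .
\end{equation}
As $FM$ is built from the $\Gamma_{\fq_i}FM$, the second statement follows.

The two projection formulas give
$$\Gamma_\fp(C_i\otimes C_j)\ \cong\ F_*(\Gamma_{\fq_i}\kappa(\fq_i)\otimes FC_j)\ \cong\ F_*(FC_i\otimes\Gamma_{\fq_j}\kappa(\fq_j)).$$
This vanishes unless $i$ is joined to $j$. If the graph were disconnected, we could take $C$ to be the sum of the $C_i$ in one component and $C'$ the sum of the others, contradicting Lemma \ref{lem:connected}. This proves (2).

Assume the hypothesis of (3). If $\fq_i\in\supp FM$, then $\Gamma_{\fq_i}\cT'$ is contained in the localizing subcategory generated by $FM$. Hence $\cJ_i\subset\la F_*FM\ra\subset\la M\ra$. Taking $M=\Gamma_\fp C_j$ shows that $\cJ_i=\cJ_j$ when $i$ is joined to $j$. By (1) and (2), each $\cJ_i$ is all of $\Gamma_\fp\cT$. Finally, if $0\neq M\in\Gamma_\fp\cT$, then $FM\ne0$ by (\ref{eqn:detect}), so $\la M\ra$ contains some $\cJ_i$.
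\end{proof}

The hypothesis of Proposition \ref{prop:descent} is easy to check when only the acting group changes.

\begin{lemma}
\label{lem:subgroup}
Let $U\subset G$ be a unipotent subgroup scheme and let $A'=D(X,U)$. If the image $y\in|kG|$ of $\fp\in|D(X,G)|$ lies in the image of $|kU|$, then $\Gamma_\fp\one\in\la F_*\one\ra$.
\end{lemma}

\begin{proof}
We have $H^*(G,k[G/U])=H^*(U,k)$, so $y\in\supp k[G/U]$. By Theorem \ref{thm:BIKP}, $\Gamma_y\one\in\la k[G/U]\ra$. The inflation of $k[G/U]$ along $D(X,G)\to kG$ is $F_*\one$. Now apply (\ref{eqn:transfer}).
\end{proof}

\section{The zero section of $|D(X,U)|$}
\label{sec:shear}

In this section $k$ is algebraically closed and $U$ is a commutative unipotent finite group scheme. All algebras that occur are local, so Lemma \ref{lem:basic}(2) applies. Our goal is Proposition \ref{prop:extension}, which says that minimality at closed points is preserved by extensions of $X$.

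A $U$-equivariant map of schemes $g:X\to X'$, not necessarily a homomorphism, gives an algebra map $D(X',U)\to D(X,U)$. Hence it gives a ring map and a map of spectra
$$g_*:H^*(D(X,U),k)\to H^*(D(X',U),k),\qquad g^\sharp:|D(X',U)|\to|D(X,U)|.$$
The map $g^\sharp$ sends a closed point to a closed point or to the vertex. If $g$ is an isomorphism, we also write $g_*$ for the induced equivalence of categories. The \emph{zero section} of $|D(X,U)|$ is the image of $|kU|$ under the map induced by $X\to e$. It contains the image of $g^\sharp$ whenever $g$ is constant.

Let $\tau$ be the involutive anti-automorphism of $D(X,U)$ which is the identity on $k[X]$ and the antipode on $kU$. Let $W^\vee$ denote the linear dual of a module $W$, made into a left module by $\tau$. For the inclusions $A'\subset A$ considered below we have
\begin{equation*}
\Hom_{A'}(A,W^\vee)\ \cong\ (A\otimes_{A'}W)^\vee .
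\end{equation*}
For a $U$-stable closed subscheme $Y\subset X$, we denote by $\omega_Y$ the $D(X,U)$-module $k[Y]^\vee$.

\begin{lemma}
\label{lem:omega}
Let $i:Y\to X$ be the inclusion of a $U$-stable subgroup scheme and let $\fp\in|D(X,U)|$. If $z=i^\sharp\fp$ lies in the zero section and $D(Y,U)$ is minimal at $z$, then $\Gamma_\fp\one\in\la\omega_Y\ra$.
\end{lemma}

\begin{proof}
As a $D(Y,U)$-module, $\omega_Y$ is coinduced from the trivial $kU$-module. Its cohomology is therefore $H^*(U,k)$, and its support is the zero section. So $\Gamma_z\one\in\la\omega_Y\ra$. Apply (\ref{eqn:transfer}) to the Hopf algebra map $D(X,U)\to D(Y,U)$.
\end{proof}

The following theorem is the heart of the paper.

\begin{thm}
\label{thm:shear}
If $A=D(X,U)$ is minimal at each closed point of the zero section, then $A$ is minimal at every closed point.
\end{thm}

\begin{proof}
Fix a closed point $\fp$. We use the algebras
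$$A_2=D(X\times X,U)\ \subset\ A\otimes A=D(X\times X,U\times U),$$
where $U$ is embedded diagonally. Let $F$ be restriction from $A\otimes A$ to $A_2$. Let $j_1,j_2:X\to X\times X$ be the two axes, $\Delta\subset X\times X$ the diagonal, and $\iota:X\to X$ the inversion. Set
$$d:X\times X\to X,\quad d(x,y)=x^{-1}y,\qquad \delta=d^\sharp\fp\in|A_2|.$$

\smallskip
\emph{Step 1: $\Gamma_\delta\cT(A_2)\subset\la\omega_\Delta\ra$.}
Put $\delta_0=pr_2^\sharp\,\fp$. The map $pr_2\circ j_1$ is constant, so $j_1^\sharp\delta_0$ is the vertex or a closed point of the zero section. By hypothesis and Lemma \ref{lem:omega}, $\Gamma_{\delta_0}\cT(A_2)\subset\la\omega_{X\times e}\ra$.

The map $\sigma(x,y)=(x,x^{-1}y)$ is a $U$-equivariant automorphism of the scheme $X\times X$. It carries $\Delta$ onto $X\times e$, and $\sigma^\sharp\delta_0=\delta$. The equivalence $\sigma_*$ thus carries $\omega_\Delta$ to $\omega_{X\times e}$ and $\Gamma_\delta\cT(A_2)$ to $\Gamma_{\delta_0}\cT(A_2)$. By Lemma \ref{lem:basic}(2) it also preserves localizing ideals. This proves the claim.

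\smallskip
\emph{Step 2: if $\fm\in|A\otimes A|$ is the image of $\delta$, then $\Gamma_\fm\cT(A\otimes A)\subset\la B\ra$, where $B=F_*\omega_\Delta$.}
By Lemma \ref{lem:subgroup}, Proposition \ref{prop:descent} applies at $\fm$. Let $\delta=\delta_1,\dots,\delta_s$ be the primes over $\fm$.

Since $U$ is commutative, $A\otimes A=A_2\#kU'$ with $U'=1\times U$. For an $A_2$-module $W$ we have $FF_*W\cong k[U']\otimes W$, on which $A_2$ acts $k[U']$-linearly through the coaction $A_2\to k[U']\otimes A_2$. A composition series of $k[U']$ by ideals therefore gives a natural finite filtration of $FF_*W$ whose quotients are conjugates of $W$ by elements of $U'(k)$. These conjugations are inner in $A\otimes A$. So they permute the $\delta_i$, and conjugate objects have isomorphic images under $F_*$.

It follows that $\delta_j\in\supp FF_*\kappa(\delta_i)$ only if $\delta_j$ is conjugate to $\delta_i$. By Proposition \ref{prop:descent}(2), all the $\delta_i$ are conjugate to $\delta$. By Proposition \ref{prop:descent}(1), $F_*(\Gamma_\delta\cT(A_2))$ generates $\Gamma_\fm\cT(A\otimes A)$. Now apply Step 1.

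\smallskip
\emph{Step 3: bimodules act on $\cT(A)$.}
For $M\in\cT(A)$, regarded as a complex of $A\otimes A$-modules through the second factor, define
$$\Phi_M:\cT(A\otimes A)\to\cT(A),\qquad \Phi_M(W)=(W\otimes M)^{1\otimes A}.$$
This functor is exact and preserves coproducts. We claim that $\Phi_M(B)\cong\iota_*M$.

The induced module $(A\otimes A)\otimes_{A_2}k[\Delta]$ is $A$ with the action $(a\otimes b)h=ah\tau(b)$. Indeed, it maps onto this module and has the same dimension. Hence $B=\Hom_k(A,k)$ with the action $((a\otimes b)\lambda)(h)=\lambda(\tau(a)hb)$. For an $A$-module $L$, the invariants of $1\otimes A$ in $B\otimes L=\Hom_k(A,L)$ are the maps $h\mapsto S(h)\ell$ with $\ell\in L$. The first factor acts on them through $S\tau$, which is the automorphism of $A$ induced by $\iota$. So the claim holds when $\Phi_M$ is evaluated on the module $B$ itself.

It remains to compare $B$ with its injective resolution. The cone $Z$ of the comparison map is an acyclic complex, bounded below, whose terms are injective over $A\otimes1$. We have $(Z^n\otimes A)^{1\otimes A}\cong Z^n$, so $M\mapsto(Z\otimes M)^{1\otimes A}$ is an exact, coproduct preserving endofunctor of $\cT(A)$. Its value on $\one$ is an acyclic complex of injectives which is bounded below, and is therefore zero. Since $\one$ generates $\cT(A)$, the functor vanishes. This proves the claim. With Step 2 we conclude that
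\begin{equation}
\label{eqn:Phi}
\Phi_M\big(\Gamma_\fm\cT(A\otimes A)\big)\ \subset\ \la\iota_*M\ra .
\end{equation}

\smallskip
\emph{Step 4: conclusion.}
Write $\zeta'=\iota_*\zeta$ for $\zeta\in R$, and $\fp'=\iota_*\fp$. Because $dj_1=\iota$ and $dj_2=\mathrm{id}$, the prime $\fm$ is the preimage of $\fp$ under
$$R\otimes R\to R,\qquad \zeta\otimes\xi\mapsto\zeta'\xi .$$
The graded residue field of $\fp$ is $k[t^{\pm1}]$ with $t$ of positive degree. Write $t=a/b$ with $a,b\in R\setminus\fp$ homogeneous; these have even degree if $p$ is odd. Set $t'=a'/b'$ and $\theta=a'\otimes b-b'\otimes a\in\fm$. The homogeneous primes of $R\otimes R$ which contract to $\fp'$ and $\fp$ are those of $k[t'^{\pm1}]\otimes k[t^{\pm1}]$. Exactly one of them contains $\theta$, and so it is $\fm$.

Let $0\ne M\in\Gamma_\fp\cT(A)$, and let $N\in\Gamma_{\fp'}\cT(A)$ be arbitrary. Let $W$ be the cone of $\theta$ on the external product $N\boxtimes\Gamma_\fp\one$. By the previous paragraph, $\supp W\subset\{\fm\}$. Thus $\Phi_M(W)\in\la\iota_*M\ra$ by (\ref{eqn:Phi}). On the other hand,
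$$\Phi_M(N\boxtimes\Gamma_\fp\one)\ =\ N\otimes_k(\Gamma_\fp\one\otimes M)^A\ \cong\ N\otimes_kE,\qquad E=\Hom^*(\one,M)\ne0 .$$
The elements $a',b'$ act invertibly on $N$, and $a,b$ act invertibly on $E$. So, up to shift, $\Phi_M(W)$ is the cone of $t'\otimes1-1\otimes t$ on $N\otimes_kE$. Since $t$ has nonzero degree, $E=E_0\otimes k[t^{\pm1}]$ for a graded vector space $E_0\neq0$. The cone is then the two-sided telescope of the isomorphism $t'$ on $N\otimes E_0$, which is $N\otimes E_0$. Hence $N\in\la\iota_*M\ra$.

We have shown that $\la\iota_*M\ra$ contains $\Gamma_{\fp'}\cT(A)$. Applying $\iota_*$ once more, we see that $\la M\ra$ contains $\Gamma_\fp\cT(A)$.
\end{proof}

\begin{prop}
\label{prop:extension}
Let $Y\lhd X$ be a $U$-stable normal subgroup scheme. If $D(Y,U)$ and $D(X/Y,U)$ are minimal at all closed points, then so is $D(X,U)$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:shear} it suffices to treat a closed point $\fp$ of the zero section. Its image in $|D(Y,U)|$ lies in the zero section, so $\Gamma_\fp\one\in\la\omega_Y\ra$ by Lemma \ref{lem:omega}. Let $F$ be restriction to the Hopf subalgebra $D(X/Y,U)$. Since $k[X]\otimes_{k[X/Y]}k=k[Y]$, we have $F_*\one=\omega_Y$. Now Proposition \ref{prop:descent}(3) applies.
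\end{proof}

The base of the induction is the change of coproduct used in \cite{FN}.

\begin{cor}
\label{cor:local}
If $X$ is admissible for $U$, then $D(X,U)$ is minimal at every closed point.
\end{cor}

\begin{proof}
By Proposition \ref{prop:extension} we may assume that $X$ is equivariantly isomorphic, as a scheme, to a commutative group scheme $Z$. Then $D(X,U)\cong D(Z,U)$ as algebras. The Hopf algebra $D(Z,U)$ is cocommutative, so Theorem \ref{thm:BIKP} and Lemma \ref{lem:basic}(2) give the result.
\end{proof}

\section{The tensor product property for $D(G)$-modules}
\label{sec:tensor}

We return to an arbitrary field $k$. We first reduce minimality at an arbitrary prime to minimality at a closed point over a larger field, adapting \cite[\S\S7--8]{BIKP}.

\begin{prop}
\label{prop:generic}
Let $A=D(X,G)$. Suppose that, for every algebraically closed extension $K/k$, the algebra $A_K$ is minimal at all closed points. Then $A$ is minimal at every prime.
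\end{prop}

\begin{proof}
We may assume that $\fp$ is not the vertex. Let $P\subset R$ be the even part if $p>2$, and let $P=R$ if $p=2$. We identify the homogeneous primes of $P$ and $R$, and all localizations are graded. The graded residue field of $\fp$ is $k_0[t^{\pm1}]$, with $k_0$ finitely generated over $k$. Let $K$ be an algebraic closure of $k_0$. The inclusion $k_0\subset K$ determines a closed point $\fm$ of $\Proj P_K$ lying over $\fp$.

The map $P_\fp\to(P_K)_\fm$ is flat. Its closed fiber is a localization of $(k_0\otimes_kK)[t^{\pm1}]$ and so is Cohen--Macaulay. Choose homogeneous $b_1,\dots,b_n\in\fm$ which form a regular sequence and a system of parameters on this fiber. By the local flatness criterion \cite[\S22]{Mat}, the $b_i$ are a regular sequence on $(P_K)_\fm$, and each successive quotient is flat over $P_\fp$. Let $Q$ be the last quotient. Then the $b_i$ are also regular on $L\otimes_P(P_K)_\fm$ for every graded $P$-module $L$. Moreover, $Q/\fp Q$ is nonzero and is killed by a power of $\fm$.

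Let $Z\in\cT(A_K)$ be the localization at $\fm$ of the Koszul object on $b_1,\dots,b_n$. For $M\in\Gamma_\fp\cT(A)$ and $C\in\cT(A)$ compact, regularity gives
$$\Hom^*(C_K,Z\otimes_KM_K)\ \cong\ \Hom^*(C,M)\otimes_PQ .$$
The objects $C_K$ generate $\cT(A_K)$, so $Z\otimes_KM_K\in\Gamma_\fm\cT(A_K)$.

Choose homogeneous elements of $Q$ lifting a basis of $Q/\fp Q$ over $k_0[t^{\pm1}]$. By flatness they give a basis of $Q/\fp^mQ$ over $P_\fp/\fp^mP_\fp$ for every $m$. They also define a map in $\cT(A)$ from a sum of shifts of $\one$ to $Z$. Since $\Hom^*(C,M)$ is $\fp$-local and $\fp$-torsion, this map becomes an isomorphism after tensoring with $M$. Thus, as an object of $\cT(A)$, $Z\otimes_KM_K$ is a nonempty sum of shifts of $M$.

If $M\neq0$, minimality at $\fm$ now shows that $Z\otimes_K(\Gamma_\fp\one)_K$ lies in the localizing subcategory generated by the objects $Z\otimes_K(M\otimes C)_K$. Restricting scalars to $k$ gives $\Gamma_\fp\one\in\la M\ra$.
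\end{proof}

\begin{thm}
\label{thm:minimal}
Let $A=D(X,G)$ with $X$ admissible for $G$, or let $A=D(G)$ with $G$ admissible. Then $A$ is minimal at every prime.
\end{thm}

\begin{proof}
First let $A=D(X,G)$. By Proposition \ref{prop:generic} we may assume that $k$ is algebraically closed and that $\fp$ is a closed point. Its image $y\in|kG|$ is the vertex or a closed point. In the second case $y$ is represented by a $\pi$-point defined over $k$ \cite[Thm 4.2]{FP}. By definition, this $\pi$-point factors through the group algebra of a commutative unipotent subgroup scheme $U\subset G$. In the first case we take $U=1$. Either way, $y$ lies in the image of $|kU|$. Lemma \ref{lem:subgroup}, Corollary \ref{cor:local} and Proposition \ref{prop:descent}(3) show that $A$ is minimal at $\fp$.

Now let $A=D(G)$. The Hopf algebra map $D(G)\to D(G^0,G)$ is the projection onto a direct factor. So $\cT^0=\cT(D(G^0,G))$ is a direct factor of $\cT$ which contains $\one$ and is closed under tensor products. If $0\ne M\in\Gamma_\fp\cT$, then $\Hom^*(\one,M\otimes C)\neq0$ for some compact $C$. Hence the component of $M\otimes C$ in $\cT^0$ is a nonzero object of $\Gamma_\fp\cT^0$. By the first case, $\Gamma_\fp\one\in\la M\ra$.
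\end{proof}

The stable module category $\operatorname{StMod}A$ is equivalent to the subcategory of acyclic complexes in $\cT$ \cite{Kr}. These are the objects whose support omits the vertex. The consequences of minimality now follow as for finite group schemes.

\begin{thm}
\label{thm:main}
Let $A$ be as in Theorem \ref{thm:minimal}.
\begin{enumerate}
\item For all $M,N\in\cT$, and in particular for all $A$-modules,
$$\supp(M\otimes N)\ =\ \supp M\cap\supp N .$$
\item Support gives a bijection from the localizing tensor ideals of $\cT$ to the subsets of $|A|$. It restricts to a bijection from those of $\operatorname{StMod}A$ to the subsets of $\Proj R$.
\item Support gives a bijection from the thick tensor ideals of $\operatorname{stmod}A$ to the specialization closed subsets of $\Proj R$. The Balmer spectrum of $\operatorname{stmod}A$ is homeomorphic to $\Proj R$.
\end{enumerate}
\end{thm}

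\begin{proof}
We have $\Gamma_\fp(M\otimes N)\cong\Gamma_\fp M\otimes N\cong M\otimes\Gamma_\fp N$, which gives one inclusion in (1). If $\fp$ lies in both supports, then $\Gamma_\fp\one\in\la N\ra$. Hence $0\ne\Gamma_\fp M\in\la M\otimes N\ra$, and so $\fp\in\supp(M\otimes N)$.

By minimality, a localizing ideal contains $\Gamma_\fp\cT$ for each $\fp$ in its support. It therefore consists of all objects with support in that set. Every subset occurs, since $\supp\Gamma_\fp\one=\{\fp\}$. This proves (2).

A compact object in the localizing subcategory generated by a thick subcategory of compact objects belongs to that thick subcategory \cite{Nee}. So (2) shows that a thick ideal of $D^b(\operatorname{mod}A)$ is determined by its support. The Koszul objects realize all specialization closed subsets. The thick ideals of $\operatorname{stmod}A$ correspond to those ideals which contain the projective modules, and this gives the bijection in (3). The last statement follows from this bijection and (1) by \cite[Thm 5.2]{Bal}; see \cite{BKS} for the non-symmetric version.
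\end{proof}

As in the proof of Lemma \ref{lem:basic}, every cohomology class commutes with the simple modules. Thus the categorical center of \cite{NVY} is the whole cohomology ring, and Theorem \ref{thm:main} proves \cite[Conj.~E]{NVY} for these Hopf algebras. We also obtain an analogue of the subgroup theorem of Avrunin and Scott.

\begin{cor}
\label{cor:restrict}
Let $A$ be as in Theorem \ref{thm:minimal}, and let $A'=D(X',G')\to A$ be a map of Hopf algebras. Then $\supp FM=f^{-1}(\supp M)$ for every $M\in\cT(A)$.
\end{cor}

\begin{proof}
We have $\Gamma_\fq FM\cong\Gamma_\fq F\Gamma_{f(\fq)}M$, which gives one inclusion. If $f(\fq)\in\supp M$, then $\Gamma_\fq\one\in\la FM\ra$ by (\ref{eqn:transfer}), so $\fq\in\supp FM$.
\end{proof}

\section{$D(G)$ for $G$ with classical composition factors}
\label{sec:factors}

In this section $k$ is algebraically closed. We show that admissibility can be read off from the composition factors of $X$, whatever the action of $G$. Some care is needed, since an infinitesimal $G$ need not preserve the simple ideals of a Lie algebra or its solvable radical.

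Recall that infinitesimal group schemes of height one correspond to restricted Lie algebras $\fg$, with group algebra $u(\fg)$, and that normal subgroup schemes correspond to restricted ideals.

\begin{lemma}
\label{lem:retract}
Let $\bG$ be a simple algebraic group for which $p>3$ is very good, and let $\fs=\Lie(\bG)$. Then the inclusion $\fs\subset u(\fs)$ has a linear retraction which is equivariant for the automorphism group scheme $\Aut(\fs)$.
\end{lemma}

\begin{proof}
The group $\bG$ has a quasilogarithm \cite[Lem C3]{BKV}. Dualizing the resulting map $\fs^*\to k[\bG_{(1)}]$ gives a $\bG$-equivariant retraction. Under our assumption on $p$, the Lie algebra $\fs$ is simple, its derivations are inner, and its automorphisms are generated by the adjoint group and the graph automorphisms \cite{Se,Hog}. So $\Aut(\fs)$ is smooth, and the adjoint group is its identity component and has index dividing $6$. We may therefore average the retraction over the components.
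\end{proof}

The first part of the next proof is a form of R.~Block's description of differentiably simple algebras \cite{Bl}, with derivations replaced by an action of $G$.

\begin{thm}
\label{thm:factors}
Suppose that each noncommutative composition factor of $X$ is the first Frobenius kernel of a simple algebraic group for which $p>3$ is very good. Then $X$ is admissible for every action of a finite group scheme $G$.
\end{thm}

\begin{proof}
The hypothesis passes to normal subgroup schemes and to quotients. By induction on the order, we may assume that $X$ is noncommutative and has no $G$-stable normal subgroup scheme other than $1$ and $X$. We show that $X$ is then of commutative type.

The first Frobenius kernel and the derived subgroup of $X$ are $G$-stable and nontrivial. So $X$ has height one and is perfect. Its Lie algebra $\fg$ therefore has a quotient $q:\fg\to\fs$ with $\fs$ as in Lemma \ref{lem:retract}. Let $n=\dim\fs$ and $C=k[G]$. The formula $x\mapsto(g\mapsto q(g^{-1}x))$ defines a map of restricted Lie algebras $\fg\to\fs\otimes C$. It is equivariant when $G$ acts on $C$ by left translation. Its kernel is a proper $G$-stable restricted ideal, so it is injective, and we regard it as an inclusion. Evaluation at any point of $G(k)$ maps $\fg$ onto $\fs$. Since $k$ is infinite, we can choose $x_1,\dots,x_n\in\fg$ which form a $C$-basis of $\fs\otimes C$.

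Let $B\subset\End(\fs)\otimes C$ be the unital $k$-algebra generated by $\ad(\fg)$. By Burnside's theorem, $B$ maps onto $\End(\fs)$ at each point of $G(k)$. Hence $B$ modulo its radical is a product of copies of $M_n(k)$. By Wedderburn's principal theorem, $B$ contains a unital copy of $M_n(k)$. Using these matrix units to choose a $C$-basis of $\fs\otimes C$, we find that
$$B=M_n(C')\ \subset\ M_n(C)$$
for a subalgebra $C'\subset C$. As $C'$ is the center of $B$, it is $G$-stable. Thus it is a coideal subalgebra of $k[G]$, and $C$ is free over $C'$ \cite{Sk}.

Since $\fg$ is a $B$-submodule of $\fs\otimes C$, it is a $C'$-submodule. We claim that $\fg=\bigoplus C'x_i$. The $\ad x_i$ form the columns of an $n^2\times n$ matrix over $C'$. Because $\fs$ has trivial center, this matrix has rank $n$ at each maximal ideal of $C$, and hence at each maximal ideal of $C'$. So it has a left inverse over $C'$. If $y=\sum c_ix_i$ lies in $\fg$, then $\sum c_i\ad x_i=\ad y$ has entries in $C'$, and therefore all $c_i\in C'$. This proves the claim.

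Consequently $\fg\otimes_{C'}C=\fs\otimes C$. By faithfully flat descent, $\fg$ consists of the elements of $\fs\otimes C$ compatible with a descent datum, which is an element of $\Aut(\fs)(C\otimes_{C'}C)$. Let $r:u(\fs)\to\fs$ be the retraction of Lemma \ref{lem:retract}. It commutes with the descent datum. The image of $u(\fg)$ in $u(\fs)\otimes C$ is also compatible with that datum. Hence the $G$-equivariant composite
$$u(\fg)\ \longrightarrow\ u(\fs)\otimes C\ \stackrel{r\otimes1}{\longrightarrow}\ \fs\otimes C$$
takes values in $\fg$. It is the identity on $\fg$.

Restricting to the augmentation ideal and dualizing, we obtain an equivariant map from $\fg^*$ to the maximal ideal of $k[X]$ which splits the projection to the cotangent space. Since $X$ has height one, this induces a surjection $S^\bullet(\fg^*)/(\xi^p:\xi\in\fg^*)\to k[X]$. Both sides have dimension $p^{\dim\fg}$. Thus $X$ is equivariantly isomorphic to the first Frobenius kernel of the vector group $\fg$.
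\end{proof}

\begin{cor}
\label{cor:cases}
A finite group scheme $G$ over a field $k$ satisfies the hypothesis of Theorem \ref{thm:factors} for $X=G^0_{\bar k}$, and so is admissible, in each of the following cases.
\begin{enumerate}
\item $G^0$ is solvable.
\item $p>5$, and no composition factor of $G^0_{\bar k}$ is of Cartan type or of type $\mathfrak{psl}_{mp}$.
\item $p>\dim\Lie(G)$.
\end{enumerate}
\end{cor}

\begin{proof}
In case (1) there are no noncommutative composition factors. In general, a noncommutative simple infinitesimal group scheme has height one, and its Lie algebra is the minimal $p$-envelope of a simple Lie algebra \cite{Viv}. For $p>3$, a finite dimensional simple Lie algebra is classical, of Cartan type, or (for $p=5$) of Melikian type \cite{PS}. The classical ones are the algebras $\mathfrak{psl}_{mp}$, the algebra of type $E_8$ for $p=5$, and the Lie algebras of simple groups for which $p$ is very good. This gives (2).

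For (3), write $X=G^0_{\bar k}$. An iterate of the Frobenius map embeds $X_{(i)}/X_{(i-1)}$ in a twist of $X_{(1)}$. So every composition factor of $X$ has Lie algebra of dimension less than $p$. If there is a noncommutative factor, then $p>3$, since simple Lie algebras have dimension at least $3$. The algebras of Cartan and Melikian type, $\mathfrak{psl}_{mp}$, and $E_8$ for $p=5$ all have dimension at least $p$, so none of them occurs.
\end{proof}

\section{Further remarks}
\label{sec:remarks}

We first return to the extended doubles $\tilde D(\bG_{(r)})=D(\bG_{(r+1)},\bG_{(r)})$ of \cite{F}. The convention there uses the opposite coproduct on $k[\bG_{(r+1)}]$, which gives an isomorphic Hopf algebra. Friedlander attaches to a module $M$ a space $\Pi(\tilde D(\bG_{(r)}))_M$ of $\pi$-point pairs, and maps it to the cohomological support of $M$. He asks in \cite[Question 8.1]{F} whether this map is always a homeomorphism.

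\begin{cor}
Let $\bG$ admit a quasilogarithm, and assume that $p^{r+1}>2\dim\bG$. For every finite dimensional $\tilde D(\bG_{(r)})$-module $M$, the map
$$\Psi_{\tilde D,M}:\ \Pi(\tilde D(\bG_{(r)}))_M\ \longrightarrow\ \supp M\cap\Proj H^*(\tilde D(\bG_{(r)}),k)$$
is a homeomorphism.
\end{cor}

\begin{proof}
Let $O=D(\bG_{(r+1)}/\bG_{(r)},\bG_{(r)})$, a Hopf subalgebra of $\tilde D(\bG_{(r)})$. By \cite[Props 3.4, 5.5]{F}, the source of $\Psi_{\tilde D,M}$ is the projective support of the restriction of $M$ to $O$. Under this identification $\Psi_{\tilde D,M}$ is induced by $f:|O|\to|\tilde D(\bG_{(r)})|$, which is a homeomorphism on projective spectra by \cite[Thm 6.4]{F}. The quasilogarithm makes $\bG_{(r+1)}$ of commutative type, so Corollary \ref{cor:restrict} applies.
\end{proof}

\begin{remark}
In Section \ref{sec:tensor}, admissibility was used only through Corollary \ref{cor:local}. Theorem \ref{thm:shear} and Proposition \ref{prop:extension} hold for every $X$. Take a maximal chain of $U$-stable subgroup schemes of $X$, each normal in the next. Its quotients have height one and have no proper nontrivial $U$-stable normal subgroup schemes. Consequently, a positive answer to the following question would extend Theorem \ref{thm:main} to the Drinfeld doubles of all finite group schemes.
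\end{remark}

\begin{question}
Let $k$ be algebraically closed. Let a commutative unipotent finite group scheme $U$ act on an infinitesimal group scheme $X$ of height one, with no proper nontrivial $U$-stable normal subgroup scheme. Is $D(X,U)$ minimal at the closed points of the zero section?
\end{question}

For $p>5$, Theorem \ref{thm:factors} and Corollary \ref{cor:local} give a positive answer unless $X$ has a composition factor of Cartan type or of type $\mathfrak{psl}_{mp}$. We do not know the answer in general for those $X$.

\end{document}
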